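\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\1}{\mathbf 1}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}

\title{The Equivalence of Module Categories over\\ Pointed Tensor Categories over an Arbitrary Field}
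\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the indecomposable exact module categories over the tensor category attached to a formal group, or groupoid, and a 3-cocycle over an arbitrary field, and we decide by a cohomological condition when two of them are equivalent. No finiteness, semisimplicity or separability is assumed. We also show that the principle behind this condition, that Morita equivalence of algebras is conjugation, holds exactly for the geometrically pointed tensor categories.
\end{abstract}

\section{Introduction}

In this paper the base field $k$ is arbitrary; it need not be algebraically closed, nor even perfect. Let $\C$ be a tensor category over $k$. The well-behaved representations of $\C$ are the \emph{exact} module categories of Etingof and Ostrik \cite{EO}. When $\C$ is a fusion category, they are the semisimple ones. A classification of them has two parts: a list, and a rule that tells when two members of the list are equivalent.

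A tensor category is \emph{pointed} if its simple objects are invertible. Over an algebraically closed field of characteristic zero, a pointed fusion category $\C(G,\omega)$ is given by a finite group $G$ and a 3-cocycle $\omega$. The list is due to Ostrik \cite{O}. It consists of categories $\M(H,\psi)$, where $H$ is a subgroup and $\psi$ is a 2-cochain on $H$ with
\begin{equation}\label{cond}
d\psi=\omega|_H .
\end{equation}
The rule is due to Natale \cite[Theorem 1.1]{N}: $\M(H,\psi)\cong\M(L,\xi)$ if and only if $H={}^gL$ for some $g\in G$ such that $\xi^{-1}\psi^g\Omega_g$ is a coboundary on $L$. Here $\Omega_g$ is an explicit 2-cochain built from $\omega$.

Our aim is to remove the hypotheses on both $k$ and $G$. We let $G$ be a \emph{formal group} over $k$, that is, the geometric counterpart of an arbitrary cocommutative Hopf algebra. This covers abstract groups, finite group schemes, Lie algebras, and the completions of algebraic groups along their closed points. More generally, $G$ may be a \emph{formal groupoid} whose scheme of objects is $\Spec k_0$, for a finite extension $k_0$ of $k$. This is needed to reach the pointed fusion categories with $\End(\1)\neq k$. A 3-cocycle $\omega$ on $G$ with values in $\Gm$ gives a tensor category $\C(G,\omega)$; see Section \ref{formal}.

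For a finite extension $E$ of $k_0$, let $G[E]$ be the pullback of $G$ to a groupoid with scheme of objects $\Spec E$. When $G$ is a group, $G[E]=\Spec E\times G\times \Spec E$. A \emph{triple} $(E,H,\psi)$ consists of such a field $E$, a closed subgroupoid $H\subseteq G[E]$ containing the identities, and a 2-cochain $\psi$ on $H$ satisfying \eqref{cond}. It defines a twisted convolution algebra $A(H,\psi)$. We write $\M(E,H,\psi)$ for the category of its modules of finite length.

Our main result is the following.

\begin{Theorem}\label{main}
Let $k$ be any field, let $G$ be a formal groupoid over $k_0$, and let $\omega$ be a $3$-cocycle on $G$.
\begin{enumerate}
\item[\rm(i)] Up to equivalence, the indecomposable exact $\C(G,\omega)$-module categories are precisely the categories $\M(E,H,\psi)$.
\item[\rm(ii)] $\M(E,H,\psi)$ and $\M(E',L,\xi)$ are equivalent if and only if there are a finite extension $F$ of $k$, $k$-embeddings $\sigma\colon E\to F$ and $\tau\colon E'\to F$, and an arrow $g\in G(F)$ from $\tau|_{k_0}$ to $\sigma|_{k_0}$, such that $H_\sigma={}^g(L_\tau)$ and the $2$-cocycle
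\begin{equation}\label{crit}
\xi_\tau^{-1}\,\psi_\sigma^{\,g}\,\Omega_g|_{L_\tau}
\end{equation}
has trivial class in $H^2(L_\tau,\Gm)$.
\item[\rm(iii)] If $E=E'=k$ and all closed points of $G$ are $k$-rational, one can take $F=k$ in {\rm(ii)}.
\end{enumerate}
\end{Theorem}

The subscripts $\sigma$ and $\tau$ denote pullback along $G[F]\to G[E]$ and $G[F]\to G[E']$. A point of $G[F]$ with values in a $k$-algebra $R$ has the form $l=(a,l_0,b)$, with $a,b\colon F\to R$ and $l_0\in G(R)$. Let $g_a\in G(R)$ be the image of $g$ under $a$. For $l=(a,l_0,b)$ and $l'=(b,l_0',c)$ we put ${}^gl=(a,g_al_0g_b^{-1},b)$, $\psi^g(l,l')=\psi({}^gl,{}^gl')$, and
\begin{equation}\label{Omega}
\Omega_g(l,l')=\frac{\omega({}^gl,{}^gl',g_c)\,\omega(g_a,l,l')}{\omega({}^gl,g_b,l')},
\end{equation}
where $\omega$ is evaluated on the underlying arrows of $G$. If $k$ is algebraically closed, then $E=E'=F=k$, and for a finite group $G$ we recover the theorems of Ostrik and Natale.

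The closest earlier extension is due to Gelaki \cite[Theorem 5.3]{G}; see also \cite{GS}. It treats finite group schemes over an algebraically closed field, in terms of conjugacy classes of pairs $(H,\psi)$. The same paper studies infinite affine group schemes, for which we find that non-closed subgroups have to be allowed (Example \ref{infinite}). Graded finite tensor categories are treated in \cite{MM}, again over an algebraically closed field. Fusion categories over general fields are studied in \cite{S,SS}, and module categories over group-like real fusion categories are described in \cite{WS}. For trivial $G$, our algebras are crossed products in the sense of Noether and Sweedler \cite{Sw}.

The field extensions in Theorem \ref{main} cannot be avoided. For instance, a real form of the symmetric group $S_4$ has two non-isomorphic subgroups that give equivalent module categories (Example \ref{real}). For pointed fusion categories over a perfect field, the theorem can be stated in ordinary group cohomology: the rule of \cite{N} holds once $G$ is replaced by an extension of a Galois group (Corollary \ref{galois}).

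Natale also phrases her rule as conjugacy of algebras \cite[Theorem 1.2]{N}. An analogous statement for finite-dimensional pointed Hopf algebras, over an algebraically closed field of characteristic zero, was proved by Garc\'ia Iglesias and Mombelli \cite[Theorem 4.2]{GM}. We determine the exact range of this form of the rule. A tensor category is \emph{geometrically pointed} if each of its objects has invertible composition factors after a finite extension of scalars. A \emph{split algebra} is an algebra $A$ in $\Ind\C$, with a subfield $E$ finite over $k$, that is absolutely simple over $E$ as a right module over itself. Precise definitions are in Section \ref{scalars}. Let $\M(A)$ be the category of right $A$-modules of finite length. For $\sigma\colon E\to F$, let $A_\sigma=F\otimes_EA\otimes_EF^*$, a matrix algebra over $A$.

\begin{Theorem}\label{conj}
Let $\C$ be a geometrically pointed tensor category over any field, finite or not.
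\begin{enumerate}
\item[\rm(i)] Up to equivalence, the indecomposable exact $\C$-module categories are precisely the categories $\M(A)$, where $(A,E)$ is a split algebra.
\item[\rm(ii)] For split algebras $(A,E)$ and $(B,E')$, one has $\M(A)\cong\M(B)$ if and only if there are embeddings $\sigma\colon E\to F$ and $\tau\colon E'\to F$ into a finite extension of $k$, and an invertible object $g\in\C_F$, such that $A_\sigma\cong g\otimes_FB_\tau\otimes_Fg^{-1}$ as algebras over $F$.
\end{enumerate}
If $\C$ is not geometrically pointed, then {\rm(ii)} fails for some split algebras with $\M(A)\cong\M(B)\cong\C$.
\end{Theorem}

Over an algebraically closed field we make Theorem \ref{conj} explicit, in terms of cochains, for every pointed coquasi-Hopf algebra, and hence for every pointed finite tensor category (Theorem \ref{coideal}). Over other fields we obtain a description by cochains only in the setting of Theorem \ref{main}.

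Theorem \ref{conj} is proved in Section \ref{proofconj}, and Theorem \ref{main} in Section \ref{proofmain}. The dimension counts of \cite{N,GM} are not available here. Instead we show that invertible objects act transitively on the absolutely simple objects of a module category. We then use the fact that the internal endomorphism algebra of such an object has a multiplicity-free socle. General background can be found in \cite{EGNO}.

\section{Preliminaries and notation}

\subsection{}
A $k$-linear abelian category is \emph{locally finite} if its objects have finite length and its Hom spaces are finite-dimensional. In its ind-completion, filtered colimits of injectives are injective, and $J$ is injective as soon as $\Ext^1(S,J)=0$ for all simple $S$.

A \emph{tensor category} $\C$ is a locally finite rigid monoidal category with $k$-bilinear tensor product and simple unit $\1$. The field $k_0=\End(\1)$ is finite over $k$. It acts on each object on the left and on the right, and these two actions may differ.

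\emph{Module categories} are left module categories, locally finite, with a $k$-bilinear biexact action denoted by $\otimes$. Such a category $\M$ is \emph{exact} if $I\otimes N$ is injective in $\Ind\M$ for every $N\in\M$ and every injective $I\in\Ind\C$. For finite $\C$ this agrees with \cite{EO}; compare \cite{G}. By rigidity and passage to filtered colimits, $I\otimes Y$ is injective for all $Y\in\Ind\C$. In particular $\C$ is exact over itself.

For $M\in\M$ and $N\in\Ind\M$, the internal Hom $[M,N]\in\Ind\C$ is defined by $\Hom(X,[M,N])=\Hom(X\otimes M,N)$. It commutes with filtered colimits in $N$. For $X\in\C$ and $Y\in\Ind\C$ we have
\[
[X\otimes M,N]\cong[M,N]\otimes X^*,\qquad [M,Y\otimes N]\cong Y\otimes[M,N].
\]
For an algebra $A$ in $\Ind\C$, let $\Mod_A$ be the category of right $A$-modules in $\Ind\C$, and let $\M(A)$ be its subcategory of objects of finite length.

The next lemma is the reconstruction theorem of \cite{EO}; see \cite{G} for non-finite categories. We include the proof because our field is arbitrary.

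\begin{Lemma}\label{recon}
Let $\M$ be an indecomposable exact module category and let $0\ne M\in\M$. Then every simple object of $\M$ is a quotient of some $X\otimes M$, $X\in\C$. Moreover, $[M,-]$ is an equivalence of module categories $\M\to\M(A)$, where $A=[M,M]$.
\end{Lemma}

\begin{proof}
Let $I$ be the injective hull of $\1$. The functor $I\otimes-$ is exact and faithful, and $I\otimes[N,N']\cong[N,I\otimes N']$. The last expression is exact in $N'\in\M$, since $I\otimes-$ turns short exact sequences in $\M$ into split ones. It is exact in $N\in\M$, since $\Hom(X\otimes-,I\otimes N')$ is exact for every $X\in\C$. Hence $[-,-]$ is biexact.

For simple $S,T$ write $S\sim T$ if $[S,T]\neq0$, that is, if $T$ is a quotient of some $X\otimes S$. If $T$ is only a subquotient of $X\otimes S$, then $[T,T]\ne0$ is a subquotient of $[S,T]\otimes X^*$, so again $S\sim T$. Thus $\sim$ is transitive. It is symmetric, since a nonzero map $X\otimes S\to T$ gives a nonzero map $S\to{}^*X\otimes T$.

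The object $T$ embeds in the injective object $I\otimes T$, whose simple subquotients are all equivalent to $T$. Hence $\Ext^1(S,T)=0$ unless $S\sim T$. The classes of $\sim$ therefore split $\M$ into a direct sum of module categories, so there is only one class. By biexactness, $[M,N]\neq0$ for all $N\ne0$, which proves the first claim.

The functor $[M,-]\colon\Ind\M\to\Ind\C$ is now exact and faithful. It has the left adjoint $-\otimes M$, and the associated monad is $-\otimes A$. The Barr--Beck theorem gives $\Ind\M\cong\Mod_A$, and we restrict to objects of finite length.
\end{proof}

\subsection{}\label{scalars}
A \emph{test algebra} is a finite-dimensional commutative $k$-algebra. Let $\N$ be a module category or a category $\Mod_A$. For a test algebra $R$, let $\N_R$ be the category of objects of $\N$ with a $k$-linear action of $R$. For $M\in\N_E$ and a homomorphism $a\colon E\to R$, put $M_a=R\otimes_{a,E}M\in\N_R$. The letters $E,E',F$ always denote finite field extensions of $k$. We call $M\in\N_E$ \emph{absolutely simple} if it is simple in $\N_E$ and $\End_{\N_E}(M)=E$.

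\begin{Lemma}\label{abs}
\begin{enumerate}
\item[\rm(a)] If $M\in\N_E$ is absolutely simple, so is $M_\sigma$ for every $\sigma\colon E\to F$. If $F/k$ is normal and contains a copy of $E$, then $F\otimes_kM$ has a finite filtration whose quotients have the form $M_\sigma$.
\item[\rm(b)] A simple object of $\N_F$ is, in $\N$, a finite direct sum of copies of one simple object.
\item[\rm(c)] Every simple object $S$ of a module category is absolutely simple over a maximal subfield $E$ of $\End(S)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) In $\N_E$, the subobjects of $F\otimes_EM$ correspond to the $E$-subspaces of $F$, and its endomorphism algebra is $\End_E(F)$. This gives the first claim. The second follows from a composition series of $F\otimes_kE$.

(b) A simple object $P\in\N_F$ is a quotient of $F\otimes_kN$ for a finitely generated $N\in\N$. So $P$ is finitely generated in $\N$ and has a simple quotient $S$. By adjunction, $P$ embeds in $\Hom_k(F,S)\cong S^{[F:k]}$.

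(c) A maximal subfield of a division algebra is its own centralizer.
\end{proof}

An embedding $x\colon k_0\to F$ defines an algebra $F_x=F\otimes_{k_0}\1$ in $\C$. The left $F_x$-modules in $\N$ are the objects of $\N_F$ on which $k_0$ acts through $x$. If $M\in\N_E$ is absolutely simple, the action of $k_0$ on $M$ is an embedding $k_0\to E$, and we use it to regard $E$ as an algebra in $\C$. A \emph{split algebra} $(A,E)$ is an algebra $A$ in $\Ind\C$, with a morphism of algebras $E\to A$, such that $A$ is absolutely simple in $(\Mod_A)_E$, where $E$ acts by left multiplication. Morphisms of algebras \emph{over} $E$ are those compatible with the maps from $E$.

An object $g\in\C_F$ is \emph{invertible} if $k_0$ acts on it on the left and on the right through embeddings $x,y\colon k_0\to F$, and there is $g^{-1}\in\C_F$ with $g\otimes_Fg^{-1}\cong F_x$ and $g^{-1}\otimes_Fg\cong F_y$. For $k_0=k$ this is the usual notion. The functor $g\otimes_F-$ is then an $F$-linear equivalence from left $F_y$-modules in $\N$ to left $F_x$-modules in $\N$. In particular it preserves absolute simplicity, and $g$ itself is absolutely simple.

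We call $\C$ \emph{geometrically pointed} if for every $X\in\C$ there is an $F$ such that all composition factors of $F\otimes_kX$ in $\C_F$ are invertible. Any larger $F$ then has the same property.

Let $M\in\M_F$ be a left $F_y$-module. We have
\[
\Hom(X\otimes g\otimes_FM,N)=\Hom_F(X\otimes g,[M,N])=\Hom(X,[M,N]\otimes_Fg^{-1}),
\]
where $\Hom_F$ refers to right modules. Hence
\begin{equation}\label{twist}
[g\otimes_FM,N]\cong[M,N]\otimes_Fg^{-1}.
\end{equation}
In the same way $[g\otimes_FM,g\otimes_FM]\cong g\otimes_F[M,M]\otimes_Fg^{-1}$ as algebras over $F$. Also $[M_\sigma,M_\sigma]\cong[M,M]_\sigma$ for $M\in\M_E$ absolutely simple.

\subsection{}\label{formal}
A \emph{formal scheme} $Z$ is given by a topological algebra $\OO(Z)$ that is an inverse limit of test algebras; see \cite{D}. We identify $Z$ with the functor that sends a test algebra $R$ to the set $Z(R)$ of continuous homomorphisms $\OO(Z)\to R$. The elements of $\OO(Z)$ are then the families of maps $Z(R)\to R$ that are natural in $R$. Closed subschemes are given by closed ideals. A \emph{sheaf} on $Z$ is a discrete $\OO(Z)$-module.

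A \emph{formal groupoid over $k_0$} is a formal scheme $G$, with morphisms $s,t\colon G\to\Spec k_0$, such that $G(R)$ is naturally a groupoid with set of objects $\Hom_k(k_0,R)$. The product $gh$ is defined when $s(g)=t(h)$. Let $G^{(n)}$ be the formal scheme of composable $n$-tuples. An \emph{$n$-cochain} is a unit of $\OO(G^{(n)})$. All cochains are normalized, that is, equal to $1$ when an argument is an identity. The usual coboundary, for example
\[
d\psi(g,h,l)=\frac{\psi(h,l)\,\psi(g,hl)}{\psi(gh,l)\,\psi(g,h)},
\]
defines the groups $H^n(G,\Gm)$.

Let $\omega$ be a 3-cocycle. The objects of $\C(G,\omega)$ are the finite-dimensional sheaves on $G$. They are $k_0$-bimodules, through $t$ on the left and $s$ on the right. The space $U\otimes_{k_0}V$ is a sheaf on $G^{(2)}$, and $U\otimes V$ is its direct image under multiplication. The unit is $k_0$, supported on the identities. The associativity constraint $(U\otimes V)\otimes W\to U\otimes(V\otimes W)$ is multiplication by $\omega^{-1}$, as in \cite{N}. The duals of $U$ are its two $k_0$-linear duals, pulled back along inversion; the usual evaluation maps only have to be rescaled by the unit $\omega(g,g^{-1},g)^{\pm1}$. So $\C=\C(G,\omega)$ is a tensor category, and $\Ind\C$ is the category of all sheaves on $G$.

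For $g\in G(R)$, let $\delta_g\in\C_R$ be $R$ with $\OO(G)$ acting through $g$. Then $\delta_g\otimes_R\delta_h=\delta_{gh}$. For $F$ large enough, all composition factors of $F\otimes_kX$ have the form $\delta_g$. Hence $\C$ is geometrically pointed. The invertible objects of $\C_F$ are the $\delta_g$ with $g\in G(F)$.

For a finite extension $E$ of $k_0$, the formal groupoid $G[E]$ over $E$ is given by
\[
G[E](R)=\{(a,g,b): a,b\in\Hom_k(E,R),\ g\in G(R),\ t(g)=a|_{k_0},\ s(g)=b|_{k_0}\},
\]
with product $(a,g,b)(b,g',c)=(a,gg',c)$. Sheaves on $G[E]$ are the same as $E$-bimodules in $\Ind\C$, and their tensor product is $\otimes_E$. Thus an algebra in $\Ind\C$ over $E$ is the same as an algebra in $\Ind\C(G[E],\omega)$.

\section{Module categories over a geometrically pointed category}

\subsection{}
In this subsection $\C$ is a geometrically pointed tensor category.

\begin{Lemma}\label{filt}
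Let $\N$ be as in Section {\rm\ref{scalars}}, let $M\in\N_E$ be absolutely simple, and let $X\in\C$. Let $F/k$ be a finite normal extension, containing a copy of $E$, such that $F\otimes_kX$ has invertible composition factors. Then $F\otimes_k(X\otimes M)$ has finite length in $\N_F$. Its composition factors have the form $g\otimes_FM_\tau$, with $g\in\C_F$ invertible and $\tau\colon E\to F$.
\end{Lemma}

\begin{proof}
By Lemma \ref{abs}(a) it is enough to treat $X\otimes M_\tau\cong(X\otimes F_y)\otimes_FM_\tau$, where $y=\tau|_{k_0}$. The object $X\otimes F_y$ is a quotient of $F\otimes_kX$, so its composition factors $g$ are invertible. The functor $-\otimes_FM_\tau$ is right exact. Hence $X\otimes M_\tau$ has a finite filtration whose quotients are quotients of the objects $g\otimes_FM_\tau$, and these objects are simple.
\end{proof}

\begin{Proposition}\label{exact}
If $(A,E)$ is a split algebra, then $\M(A)$ is an indecomposable exact module category.
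\end{Proposition}

\begin{proof}
Put $\N=\Mod_A$ and $M=A\in\N_E$. By Lemmas \ref{filt} and \ref{abs}(b), each $X\otimes M$ has finite length in $\N$. Every module is a directed union of quotients of such objects. Hence $\M(A)$ is stable under $\C$ and $\N=\Ind\M(A)$.

A simple module $S$ is a quotient of some $X\otimes M$. By the same two lemmas, it is a direct summand in $\N$ of an object $P=g\otimes_FM_\tau$. The space $\End_\N(P)=\Hom_{\N_F}(F\otimes_kP,P)$ is finite-dimensional, since $F\otimes_kP$ has finite length and $P$ is absolutely simple. So $\End(S)$ is finite-dimensional, and $\M(A)$ is locally finite. It is indecomposable, because $M$ is a sum of copies of one simple object $S_0$ and every simple object is a quotient of some $X\otimes S_0$.

The functor $[M,-]$ is the forgetful functor, so it is exact. Since $M_\tau$ is a sum of copies of $M$, formula \eqref{twist} shows that $[P,-]$ is exact. Hence so is $[S,-]$. Its left adjoint $-\otimes S$ is exact too. Therefore, for $I\in\Ind\C$ injective and $N\in\M(A)$,
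\[
\Ext^1_\N(S,I\otimes N)\cong\Ext^1_{\Ind\C}(\1,[S,I\otimes N])\cong\Ext^1_{\Ind\C}(\1,I\otimes[S,N])=0 .
\]
This holds for all simple $S$, so $I\otimes N$ is injective.
\end{proof}

\begin{Proposition}\label{trans}
Let $\M$ be an indecomposable exact module category, and let $M\in\M_E$ and $N\in\M_{E'}$ be absolutely simple. Then $M_\sigma\cong g\otimes_FN_\tau$ in $\M_F$, for some $\sigma\colon E\to F$, some $\tau\colon E'\to F$ and some invertible $g\in\C_F$. If $E=E'=k$ and $\C$ is pointed, one can take $F=k$.
\end{Proposition}

\begin{proof}
In $\M$ we have $M\cong S^n$ with $S$ simple. By Lemma \ref{recon}, $S$ is a quotient of some $X\otimes N$. Choose $F$ as in Lemma \ref{filt} for $X$ and $N$, large enough to admit an embedding $\sigma\colon E\to F$. Under the last hypothesis $F=k$ will do. The simple object $M_\sigma$ is a quotient of $F\otimes_kM\cong(F\otimes_kS)^n$. So it is a composition factor of $F\otimes_k(X\otimes N)$, and Lemma \ref{filt} applies.
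\end{proof}

\subsection{}\label{proofconj}
We can now deduce the conjugation theorem.

\begin{proof}[Proof of Theorem \ref{conj}]
(i) One direction is Proposition \ref{exact}. Conversely, an indecomposable exact module category $\M$ has an absolutely simple object $M\in\M_E$ by Lemma \ref{abs}(c). By Lemma \ref{recon}, $([M,M],E)$ is a split algebra and $\M\cong\M([M,M])$.

(ii) Let $M=A\in\M(A)_E$ and $N=B\in\M(B)_{E'}$. If the two categories are equivalent, we identify them. Proposition \ref{trans} gives $M_\sigma\cong g\otimes_FN_\tau$, and taking internal endomorphisms gives the required isomorphism. Conversely, Lemma \ref{recon}, applied to $M_\sigma$ and to $g\otimes_FN_\tau$, gives $\M(A)\cong\M(A_\sigma)$ and $\M(B)\cong\M(g\otimes_FB_\tau\otimes_Fg^{-1})$.

Finally, let $\C$ be any tensor category in which (ii) holds whenever $\M(A)\cong\M(B)\cong\C$. Let $X\in\C$ be simple and let $E\subseteq\End(X)$ be a maximal subfield. Apply (ii) to the split algebras $([X,X],E)$ and $(\1,k_0)$. We obtain $[X_\sigma,X_\sigma]\cong[g,g]$ over $F$, for some invertible $g\in\C_F$, and we may assume that $F/k$ is normal. By Lemma \ref{recon}, some module autoequivalence of $\C$ takes $g$ to $X_\sigma$, compatibly with the actions of $F$. Such an autoequivalence has the form $-\otimes h$ with $h\in\C$ invertible. Hence $X_\sigma\cong g\otimes h$ is invertible in $\C_F$. The composition factors of $F\otimes_kX$ are the twists of $X_\sigma$ by automorphisms of $F/k$, so they are invertible too. Thus $\C$ is geometrically pointed.
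\end{proof}

\subsection{}
In this subsection $k$ is algebraically closed, of any characteristic. Let $Q$ be a pointed coquasi-Hopf algebra of any dimension, with group $\Gamma$ of group-like elements. Let $\C$ be the category of finite-dimensional right $Q$-comodules, with associativity constraint
\[
(u\otimes v)\otimes w\mapsto u_0\otimes(v_0\otimes w_0)\,\omega^{-1}(u_1,v_1,w_1).
\]
Every pointed finite tensor category has this form, since finite tensor categories with integral Frobenius--Perron dimensions come from quasi-Hopf algebras \cite{EO}.

Let $K\subseteq Q$ be a right coideal containing $1$ and let $\psi\in(K\otimes K)^*$. Put $x\cdot_\psi y=\psi(x_1,y_1)\,x_2y_2$. We call $(K,\psi)$ \emph{admissible} if the following conditions hold:
\begin{itemize}
\item $K\cdot_\psi K\subseteq K$, and $\psi(1,x)=\psi(x,1)=\varepsilon(x)$ for $x\in K$;
\item $K\cap\Gamma$ is a subgroup, and $\psi$ does not vanish on any pair of its elements;
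\item $\psi(x\cdot_\psi y,z)=\psi(x_1,y_1\cdot_\psi z_1)\,\omega^{-1}(x_2,y_2,z_2)$ for $x,y,z\in K$.
\end{itemize}
Twists of coideal subalgebras by Hopf cocycles appear in \cite{M}. Here $K$ need not be a subalgebra, and $\psi$ is defined only on $K$.

For $g\in\Gamma$, define the coalgebra automorphism $x\mapsto{}^gx$ of $Q$ by $({}^gx)g=gx$, and put
\[
\Omega_g^{-1}(x,y)=\omega^{-1}(g,x_1,y_1)\,\omega({}^gx_2,g,y_2)\,\omega^{-1}({}^gx_3,{}^gy_3,g).
\]

\begin{Theorem}\label{coideal}
The indecomposable exact $\C$-module categories are, up to equivalence, the categories $\M(K,\cdot_\psi)$ with $(K,\psi)$ admissible. Two admissible pairs $(K,\psi)$ and $(L,\xi)$ give equivalent module categories if and only if there are $g\in\Gamma$ and $f\in L^*$ such that $\theta(x)=f(x_1)\,{}^gx_2$ is a bijection $L\to K$ and
\[
\psi(\theta x,\theta y)=f(x_1\cdot_\xi y_1)\,\Omega_g^{-1}(x_2,y_2)\qquad(x,y\in L).
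\]
\end{Theorem}

\begin{proof}
We use that $\varphi\mapsto\varepsilon\varphi$ is a bijection from colinear maps $V\to Q$ onto $V^*$. Thus the colinear products on a right coideal $K$ are exactly the products $\cdot_\psi$ that preserve $K$. The first and third conditions say that $(K,\cdot_\psi)$ is an algebra in $\Ind\C$ with unit $1$.

Let $(K,\psi)$ be admissible. A nonzero colinear right ideal of $K$ contains some $g\in K\cap\Gamma$, hence also $g\cdot_\psi g^{-1}=\psi(g,g^{-1})1$. Moreover $\Hom(\1,K)=k$. So $K$ is a split algebra.

Conversely, let $A$ be a split algebra. For $g\in\Gamma$, the space $\Hom(kg,A)=\Hom_A(kg\otimes A,A)$ has dimension at most one, and its nonzero elements are isomorphisms of modules. So the socle of $A$ is multiplicity-free, and $A$ embeds in the injective comodule $Q$, with $1\mapsto1$. If $K$ is the image, then $K\cap\Gamma=\{g:kg\otimes A\cong A\}$ is a subgroup. Products of its elements are nonzero, being composites of isomorphisms. Hence $A\cong(K,\cdot_\psi)$ for an admissible pair.

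By Theorem \ref{conj}, it remains to describe the isomorphisms from the conjugate $V$ of $(L,\cdot_\xi)$ by $g$ onto $(K,\cdot_\psi)$. The comodule $V$ is $L$ with coaction $x\mapsto x_1\otimes{}^gx_2$, so that the identity map is an isomorphism $V\otimes kg\cong kg\otimes L$. The product of $V$ is read from the composite
\[
(V\otimes V)\otimes kg\cong V\otimes(kg\otimes L)\cong(kg\otimes L)\otimes L\to kg\otimes L\cong V\otimes kg .
\]
This composite uses three associativity constraints, and gives $x\otimes y\mapsto(x_1\cdot_\xi y_1)\,\Omega_g^{-1}(x_2,y_2)$. The colinear maps $V\to Q$ are the maps $\theta$ of the statement. Multiplicativity of $\theta$ can be tested after applying $\varepsilon$, which gives the displayed equation.
\end{proof}

\section{Indecomposable module categories over $\C(G,\omega)$}

In this section $k$ is again arbitrary, $G$ is a formal groupoid over $k_0$, and $\C=\C(G,\omega)$.

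\subsection{}\label{dist}
Fix a finite extension $E$ of $k_0$. For a closed subscheme $Z$ of $G[E]$ or of $G[E]^{(n)}$, let $D(Z)$ be the sheaf of continuous $E$-linear maps $\OO(Z)\to E$. Here $E$ acts on $\OO(Z)$ through the target of the first arrow. A point $z\in Z(R)$ with target $a\colon E\to R$ is a continuous $E$-linear map $\OO(Z)\to R$. So it defines an element $u_z\in R\otimes_{a,E}D(Z)$. We need three facts.

(D1) For a sheaf $V$ on $G[E]$ we have $\Hom(V,D(G[E]))=\Hom_E(V,E)$. Hence $D(G[E])$ is injective, and each simple sheaf occurs exactly once in its socle. By duality, its subsheaves are the $D(Z)$, with $Z\subseteq G[E]$ closed.

(D2) An $E$-linear map defined on $D(Z)$ is determined by the images of the $u_z$. Indeed, $D(Z)$ is the union of the $D(\Spec R)$ over the finite closed subschemes $\Spec R\subseteq Z$, and the tautological point gives the identity tensor in $R\otimes_E\Hom_E(R,E)$. For $Z\subseteq G[E]$, the tensor powers of $D(Z)$ over $E$ are the sheaves $D(Z^{(n)})$, where $Z^{(n)}$ consists of the composable $n$-tuples in $Z$. Under this identification $u_z\otimes u_{z'}=u_{(z,z')}$, and likewise for more factors.

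(D3) For a sheaf $V$ on $G[E]$ and $h=(a,g,b)\in G[E](R)$, put
\[
V(h)=\{v\in R\otimes_{a,E}V: fv=h(f)v\text{ for all }f\in\OO(G[E])\}.
\]
A map $\varphi\colon\OO(G[E])\to R$ with $\varphi(ff')=h(f)\varphi(f')$ equals $\varphi(1)h$. Hence, if $Z$ has ideal $I_Z$,
\begin{equation}\label{ann}
D(Z)(h)=\{ru_h: r\in R,\ r\,h(I_Z)=0\}.
\end{equation}
In particular $D(Z)(h)$ is free with basis $u_h$ when $h\in Z(R)$.

Let $(E,H,\psi)$ be a triple. We define $A(H,\psi)$ to be the sheaf $D(H)$, with product $D(H^{(2)})\to D(H)$ given by multiplication by $\psi$ followed by direct image along the multiplication of $H$. That is,
\begin{equation}\label{prod}
u_hu_{h'}=\psi(h,h')\,u_{hh'}.
\end{equation}
The unit is $u_e$, where $e\in H(E)$ is the identity arrow of the object $\mathrm{id}_E$. By (D2), associativity in $\Ind\C(G[E],\omega)$ is equivalent to \eqref{cond}. For $E=k$ and an abstract group $H$, this is the twisted group algebra. We put $\M(E,H,\psi)=\M(A(H,\psi))$.

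\begin{Lemma}\label{split}
The pair $(A(H,\psi),E)$ is a split algebra.
\end{Lemma}

\begin{proof}
Put $A=A(H,\psi)$. The endomorphisms of $A$ as an $(E,A)$-bimodule form the space $A(e)$, which is $Eu_e$ by \eqref{ann}. A nonzero sub-bimodule $N$ is a subsheaf, so $N=D(Z)$ with $\emptyset\neq Z\subseteq H$. Choose a point $h=(a,g,b)\in Z(F)$ with values in a field. Then $F\otimes_{a,E}N$ contains $u_hu_{h^{-1}}=\psi(h,h^{-1})\otimes u_e$. Hence $u_e\in N$ and $N=A$.
\end{proof}

\subsection{}
Let $\M$ be a module category and let $g\in G(R)$. Let $N,N'\in\M_R$ be objects on which $k_0$ acts through $t(g)$ and $s(g)$, respectively. Put
\[
\Hom_g(N',N)=\Hom_{\M_R}(\delta_g\otimes_RN',N),
\]
and call an element of this module \emph{invertible} if it is an isomorphism. For $v\in\Hom_g(N',N)$ and $v'\in\Hom_{g'}(N'',N')$, let $vv'\in\Hom_{gg'}(N'',N)$ be the composite
\[
\delta_{gg'}\otimes_RN''\cong\delta_g\otimes_R(\delta_{g'}\otimes_RN'')\xrightarrow{\ \mathrm{id}\otimes v'\ }\delta_g\otimes_RN'\xrightarrow{\ v\ }N .
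\]
The pentagon axiom gives
\begin{equation}\label{assoc}
(vv')v''=\omega(g,g',g'')^{-1}\,v(v'v'').
\end{equation}
Since $\delta_g\otimes_R-$ is an equivalence, multiplication by an invertible element, on either side, is bijective and preserves invertibility. All of this is compatible with change of $R$.

Now let $M\in\M_E$ be absolutely simple. The algebra $A=[M,M]$ is an algebra over $E$, hence a sheaf on $G[E]$. For $h=(a,g,b)\in G[E](R)$ we have
\begin{equation}\label{comp}
\Hom_g(M_b,M_a)=A(h).
\end{equation}
Indeed, $\delta_g\otimes_RM_b=\delta_g\otimes_EM$, where $E$ acts on $\delta_g$ through $b$. So the left side consists of the $R$-linear morphisms of right $E$-modules $\delta_g\to[M,M_a]=R\otimes_{a,E}A$. Evaluation at $1$ identifies these with $A(h)$. By the definition of the product of $[M,M]$, the products $vv'$ correspond to the multiplication of $A$.

We say that a triple $(E,H,\psi)$ is a \emph{stabilizer} of $M$ if the following two conditions hold.
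\begin{itemize}
\item For every $R$, the set $H(R)$ consists of those $h$ for which $A(h)$ contains an invertible element.
\item There are invertible elements $v_h\in A(h)$, for $h\in H(R)$, that are natural in $R$ and satisfy $v_hv_{h'}=\psi(h,h')v_{hh'}$.
\end{itemize}

\begin{Lemma}\label{stab}
Let $M\in\M_E$ be absolutely simple.
\begin{enumerate}
\item[\rm(a)] $M$ has a stabilizer $(E,H,\psi)$. Its stabilizers are exactly the triples $(E,H,\psi\,df)$, where $f$ is a $1$-cochain on $H$.
\item[\rm(b)] A triple $(E,H,\psi)$ is a stabilizer of $M$ if and only if $[M,M]\cong A(H,\psi)$ over $E$.
\end{enumerate}
\end{Lemma}

\begin{proof}
\emph{Step 1: the sheaf $A=[M,M]$.} Let $h=(a,g,b)\in G[E](F)$, with $F$ a field. Both $\delta_g\otimes_FM_b$ and $M_a$ are absolutely simple. By \eqref{comp}, $\dim_FA(h)\le1$, and the nonzero elements of $A(h)$ are invertible.

Take for $h$ a closed point of $G[E]$ and for $F$ its residue field. Since $F\otimes_EA\cong\Hom_E(F,A)$, we get $A(h)\cong\Hom(\delta_h,A)$, where $\delta_h$ is the simple sheaf at $h$. Thus the socle of $A$ is multiplicity-free. By (D1) the socle embeds in $D(G[E])$, and the embedding extends to $A$. The extension is injective because the socle is essential. Hence $A\cong D(H)$ for a closed subscheme $H\subseteq G[E]$.

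\emph{Step 2: the points of $H$.} Fix any isomorphism of sheaves $A\cong D(H)$, and let $h=(a,g,b)\in G[E](R)$. We claim that $u_h$ is invertible if $h\in H(R)$, and that $A(h)$ has no invertible element otherwise. We may assume that $R$ is local, with maximal ideal $\mathfrak m$ and residue field $F$.

If $h\notin H(R)$, then \eqref{ann} shows that every element of $A(h)$ reduces to zero modulo $\mathfrak m$. So none is invertible.

If $h\in H(R)$, then $u_h$ reduces to a nonzero element, which is an isomorphism by Step 1. Filter $M_a$ and $\delta_g\otimes_RM_b$ by the powers of $\mathfrak m$. For both objects, the $i$th quotient is the tensor product over $F$ of $\mathfrak m^i/\mathfrak m^{i+1}$ with the reduction. This is because $-\otimes_EM$ is exact and $\delta_g\otimes_R-$ is an $R$-linear equivalence. So $u_h$ is an isomorphism on each quotient, and hence an isomorphism.

\emph{Step 3: the product.} By Step 2, $H(R)$ is the set of $h$ with $\delta_g\otimes_RM_b\cong M_a$. This set contains the identities and is closed under products and inverses. So $H$ is a closed subgroupoid. Rescale the isomorphism $A\cong D(H)$ by an element of $E^\times$ so that $u_e=1$.

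The element $u_hu_{h'}$ is invertible and lies in the free module $A(hh')=Ru_{hh'}$. So \eqref{prod} holds for a unique $\psi(h,h')\in R^\times$. These units are natural in $R$ and define a normalized 2-cochain. By \eqref{assoc}, $d\psi=\omega|_H$. Thus $(E,H,\psi)$ is a stabilizer, and $A\cong A(H,\psi)$ by (D2).

\emph{Step 4: uniqueness.} The subgroupoid $H$ is determined by $M$. Any family $v_h$ as in the definition has the form $v_h=f(h)u_h$ for a unit $f\in\OO(H)$. It is normalized because $v_ev_e=v_e$. This family satisfies the relation with $\psi\,df$ in place of $\psi$, and every 1-cochain $f$ can be used. This proves (a). Multiplication by $f$ is an automorphism of $D(H)$ taking $u_h$ to $v_h$, so $A\cong A(H,\psi\,df)$. Conversely, if $A\cong A(H',\psi')$ over $E$, then Step 2, applied to this isomorphism, shows that $(E,H',\psi')$ is a stabilizer. This proves (b).
\end{proof}

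Let $\sigma\colon E\to F$. Since $(M_\sigma)_a=M_{a\sigma}$, the definition shows that $(F,H_\sigma,\psi_\sigma)$ is a stabilizer of $M_\sigma$ whenever $(E,H,\psi)$ is a stabilizer of $M$. The next lemma describes the effect of an invertible object.

\begin{Lemma}\label{move}
Let $M,N\in\M_F$ be absolutely simple, with $M\cong\delta_g\otimes_FN$ for some $g\in G(F)$. Let $(F,H,\psi)$ be a stabilizer of $M$, and define $L$ by $H={}^gL$. Then $(F,L,\psi^g\Omega_g|_L)$ is a stabilizer of $N$.
\end{Lemma}

\begin{proof}
Choose an invertible $p\in\Hom_g(N,M)$. For $a\colon F\to R$, let $p_a\in\Hom_{g_a}(N_a,M_a)$ be its base change. Let $l=(a,l_0,b)$ and $h={}^gl=(a,h_0,b)$, so that $h_0g_b=g_al_0$. The maps $v\mapsto vp_b$ and $w\mapsto p_aw$ are bijections
\[
\Hom_{h_0}(M_b,M_a)\longrightarrow\Hom_{g_al_0}(N_b,M_a)\longleftarrow\Hom_{l_0}(N_b,N_a),
\]
and they match the invertible elements. Hence $L$ satisfies the first condition for a stabilizer of $N$. For $l\in L(R)$, the equation $v_hp_b=p_aw_l$ defines invertible elements $w_l$, natural in $R$.

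Let $l'=(b,l_0',c)\in L(R)$ and $h'={}^gl'$. Three applications of \eqref{assoc} give
\begin{align*}
\psi(h,h')\,p_aw_{ll'}=(v_hv_{h'})p_c
&=\omega(h,h',g_c)^{-1}\,v_h(p_bw_{l'})\\
&=\omega(h,h',g_c)^{-1}\,\omega(h,g_b,l')\,(p_aw_l)w_{l'}\\
&=\omega(h,h',g_c)^{-1}\,\omega(h,g_b,l')\,\omega(g_a,l,l')^{-1}\,p_a(w_lw_{l'}).
\end{align*}
Cancelling $p_a$ and using \eqref{Omega}, we get $w_lw_{l'}=\psi^g(l,l')\,\Omega_g(l,l')\,w_{ll'}$. The cochain $\psi^g\Omega_g$ is normalized, and its coboundary on $L$ is $\omega$ by \eqref{assoc}.
\end{proof}

In particular, \eqref{crit} is a cocycle whenever $H_\sigma={}^g(L_\tau)$.

\subsection{}\label{proofmain}
It remains to put these lemmas together.

\begin{proof}[Proof of Theorem \ref{main}]
The category $\C$ is geometrically pointed. By Lemma \ref{split} and Proposition \ref{exact}, each $\M(E,H,\psi)$ is indecomposable and exact. Conversely, an indecomposable exact module category $\M$ has an absolutely simple object $M\in\M_E$. By Lemmas \ref{recon} and \ref{stab}, $\M\cong\M(E,H,\psi)$ for a stabilizer $(E,H,\psi)$ of $M$. This proves (i).

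Put $\M=\M(E,H,\psi)$ and $\M'=\M(E',L,\xi)$. Let $M\in\M_E$ and $N\in\M'_{E'}$ be the regular modules. By Lemma \ref{stab}(b), the given triples are stabilizers of $M$ and $N$.

Suppose that $\M\cong\M'$, and identify the two categories. Proposition \ref{trans} gives $M_\sigma\cong\delta_g\otimes_FN_\tau$ for some $F$, $\sigma$, $\tau$, and some arrow $g\in G(F)$ from $\tau|_{k_0}$ to $\sigma|_{k_0}$. Under the hypotheses of (iii), $\C$ is pointed and we may take $F=k$. The object $N_\tau$ has the stabilizer $(F,L_\tau,\xi_\tau)$. By Lemma \ref{move}, it also has the stabilizer $(F,L',\psi_\sigma^g\Omega_g)$, where $H_\sigma={}^gL'$. Lemma \ref{stab}(a) shows that $L'=L_\tau$ and that \eqref{crit} is a coboundary.

Conversely, suppose that $F$, $\sigma$, $\tau$ and $g$ are as in (ii). Put $P=\delta_{g^{-1}}\otimes_FM_\sigma\in\M_F$. By Lemma \ref{move}, $P$ has the stabilizer $(F,L_\tau,\psi^g_\sigma\Omega_g)$. Since \eqref{crit} is a coboundary, it also has the stabilizer $(F,L_\tau,\xi_\tau)$. By Lemma \ref{stab}(b),
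\[
[P,P]\cong A(L_\tau,\xi_\tau)\cong[N_\tau,N_\tau].
\]
Lemma \ref{recon} now gives $\M\cong\M(F,L_\tau,\xi_\tau)\cong\M'$.
\end{proof}

\subsection{}
We now specialize to fusion categories. Let $k$ be perfect, and fix an algebraic closure $\bar k\supseteq k_0$. Let $\Gamma$ be a finite group acting on $k_0$ by $k$-automorphisms, and let $\omega\in Z^3(\Gamma,k_0^\times)$. The action groupoid $G$ has as $R$-points the pairs $(\gamma,x)\in\Gamma\times\Hom_k(k_0,R)$, with target $x$ and source $x\gamma$. Its cochains are the cochains of $\Gamma$ with values in the module $k_0^\times$.

Every pointed fusion category over $k$ is a category $\C(G,\omega)$ of this kind. Indeed, $\Gamma$ is its group of simple objects, the action compares the left and right actions of $k_0$ on them, and $\omega$ comes from the associativity constraint. Consider the profinite group
\[
\Pi=\{(\gamma,\pi)\in\Gamma\times\Gal(\bar k/k):\pi|_{k_0}=\gamma|_{k_0}\}.
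\]
It acts on $\bar k$ through $\pi$, and $\omega$ inflates to it. For $g\in\Pi$, define $\Omega_g$ by \eqref{Omega} with $g_a=g_b=g_c=g$ and ${}^gl=glg^{-1}$.

\begin{Corollary}\label{galois}
The indecomposable semisimple module categories over $\C(G,\omega)$ are parametrized by the pairs $(H,\psi)$, where $H$ is an open subgroup of $\Pi$ and $\psi\in C^2(H,\bar k^\times)$ is a continuous cochain with $d\psi=\omega|_H$. Two pairs $(H,\psi)$ and $(L,\xi)$ give equivalent module categories if and only if there is $g\in\Pi$ such that $H={}^gL$ and $\xi^{-1}\cdot g^{-1}(\psi^g\Omega_g)$ has trivial class in $H^2(L,\bar k^\times)$. Here $g^{-1}$ acts on the values of the cochain.
\end{Corollary}

\begin{proof}
Pulling back a triple does not change its module category. So we may assume that $k_0\subseteq E\subseteq\bar k$ and that $E/k$ is Galois. Then $G[E]$ is the action groupoid of the finite group $\Pi_E=\Pi/\Gal(\bar k/E)$ acting on $E$. Its closed subgroupoids are the subgroups of $\Pi_E$, and their cochains are group cochains with values in $E^\times$. Pullback is inflation. In the limit over $E$ we obtain the open subgroups of $\Pi$ and their continuous cochains.

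In Theorem \ref{main}(ii) we may likewise assume that $F\subseteq\bar k$ is Galois over $k$ and that $\sigma$ is the inclusion. Then $\tau$ is the restriction of some $\pi\in\Gal(F/k)$. The arrow $g$ is given by an element $\gamma\in\Gamma$ with $\gamma|_{k_0}=\pi|_{k_0}$, so $(\gamma,\pi)\in\Pi_F$. In these terms ${}^g(L_\tau)$ is the conjugate of $L$ by $(\gamma,\pi)$, and $\xi_\tau$ is $\pi(\xi)$. Applying $\pi^{-1}$ to \eqref{crit} gives the stated condition.
\end{proof}

\begin{Remark}
Passing from a fusion category to the bimodules over a separable algebra does not change the classification of semisimple module categories. So Corollary \ref{galois} also applies to the group-theoretical categories built from $\C(G,\omega)$ in this way. It applies as well to every geometrically pointed fusion category $\C$ over a perfect field, because the $E$-bimodules in $\C$ form a pointed fusion category once the Galois extension $E/k$ is large enough.
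\end{Remark}

\begin{Example}\label{brauer}
The field $E$ is needed already for trivial $G$. Then $\C$ is the category of vector spaces, and the indecomposable exact module categories are the categories of modules over finite-dimensional division algebras. Triples with $E=k$ give only $\C$ itself. If $E/k$ is Galois and $H=G[E]$, then $A(H,\psi)$ is a classical crossed product. If $k$ is imperfect, then inseparable $E$ are needed as well, for instance to obtain the vector spaces over an inseparable extension of $k$.
\end{Example}

\begin{Example}\label{real}
The field $F$ is needed even when $E=E'=k$. Let $G$ be the finite \'etale group scheme over $\mathbb R$ with $G(\mathbb C)=S_4$, on which complex conjugation $\kappa$ acts as conjugation by $c=(12)(34)$. Let $\omega=1$. The three Sylow 2-subgroups of $S_4$ contain $c$, so they are defined over $\mathbb R$. Let $H$ be the one that centralizes $c$, and let $L$ be another one. Then $|H(\mathbb R)|=8$ and $|L(\mathbb R)|=4$. So $H$ and $L$ are not isomorphic, let alone conjugate under $G(\mathbb R)$.

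On the other hand, $G[\mathbb C]$ is the action groupoid of $S_4\rtimes\langle\kappa\rangle=S_4\times\langle c\kappa\rangle$. The pullbacks of $H$ and $L$ correspond to $H(\mathbb C)\times\langle c\kappa\rangle$ and $L(\mathbb C)\times\langle c\kappa\rangle$. These are conjugate by an element of $G(\mathbb C)$. By Theorem \ref{main}, $\M(\mathbb R,H,1)\cong\M(\mathbb R,L,1)$.
\end{Example}

\begin{Example}\label{infinite}
Let $\mathbf G$ be an algebraic group over $k$ and let $G$ be its completion along its closed points. Then $\C(G,1)$ is the category $\mathrm{Coh}_f(\mathbf G)$ of coherent sheaves with finite support studied in \cite{G}, and Theorem \ref{main} classifies its indecomposable exact module categories.

Take $k=\mathbb C$ and $\mathbf G=\Gm$, and let $H$ be the discrete formal subgroup $2^{\mathbb Z}$. Every simple object of $\M(\mathbb C,H,1)$ has stabilizer $2^{\mathbb Z}$ in $\mathbb C^\times$, which is not Zariski closed. So this exact module category does not come from a closed subgroup scheme of $\mathbf G$. For infinite $\mathbf G$, the parametrization by closed subgroup schemes stated in the preprint version of \cite{G} must therefore be enlarged to include all formal subgroups.
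\end{Example}

\end{document}
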